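\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\a{\mathbf{a}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\KK{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\f{\varphi_c}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of layered solutions with prescribed energy for Allen-Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.} We study the system $-\Delta u+\nabla W(u)=0$ on $\R^2$, for a symmetric double well potential whose minimal one dimensional connections form two separated sets. We give a short proof of Alessio's theorem that every energy level close to the minimal one carries a layered solution of heteroclinic, homoclinic or brake orbit type. The solution comes from a single minimization with no constraint on the action of its slices. All the conclusions are recovered, but we add a weak condition on $W$ at infinity. It yields an $L^\infty$ bound which the original proof uses without deriving it.}

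\section{Introduction}

This paper deals with entire solutions of the elliptic system
\begin{equation}\label{pde}
-\Delta u(x,y)+\nabla W(u(x,y))=0,\qquad (x,y)\in\R^2,
\end{equation}
for a potential $W\in C^2(\R^2,\R)$ with the following properties:
\begin{description}
\item[$(W_1)$] $W$ vanishes at $\a_\pm=(\pm1,0)$, is positive elsewhere, and the matrices $D^2W(\a_\pm)$ are positive definite;
\item[$(W_2)$] $\mu_0:=\inf_{|\xi|>R}W(\xi)>0$ for some $R>1$;
\item[$(W_3)$] $W$ is even in its first variable.
\end{description}
An interface between the phases $\a_-$ and $\a_+$ is described by a \emph{layered} solution, that is, one for which
\begin{equation}\label{lim}
u(x,y)\to\a_\pm\quad\text{as }x\to\pm\infty,\text{ uniformly in }y.
\end{equation}

Alama, Bronsard and Gui \cite{ABG} found layered solutions which approach two different one dimensional profiles as $y\to\pm\infty$, and Schatzman \cite{Sch} removed their symmetry assumption. Other proofs are due to Monteil and Santambrogio \cite{MS} and to Smyrnelis \cite{Sm}. Alessio \cite{A} showed that such a solution is accompanied by one for each nearby value of the energy. Her result, which we prove again here, was carried over to asymmetric potentials in \cite{AM17}. Periodic solutions with prescribed period are built in \cite{FGN2}.

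To state it, put $z_0(x)=(\max\{-1,\min\{x,1\}\},0)$ and
\[
\Gamma=\{q\in z_0+H^1(\R)^2\mid q_1\text{ odd},\ q_2\text{ even}\},\qquad
V(q)=\int_\R\tfrac12|\dot q|^2+W(q)\,dx .
\]
The critical points of $V$ are the solutions in $\Gamma$ of $\ddot q=\nabla W(q)$. Let $m=\inf_\Gamma V$ and $\MM=\{q\in\Gamma\mid V(q)=m\}$. We write $\|\cdot\|$ and $\dist$ for the norm and the distance of $L^2(\R)^2$, and assume
\[
\MM=\MM^-\cup\MM^+,\qquad \MM^\pm\ne\emptyset,\qquad \dist(\MM^-,\MM^+)>0.\leqno(*)
\]
For $c\ge m$ close to $m$, the sublevel $\{q\in\Gamma\mid V(q)\le c\}$ then consists of two sets $\VV_c^\pm\supset\MM^\pm$ at positive distance (see Section 2). We set
\[
\KK_c^\pm=\{q\in\VV_c^\pm\mid V(q)=c,\ V'(q)=0\},\qquad
E_u(y)=\tfrac12\|\partial_yu(\cdot,y)\|^2-V(u(\cdot,y)),
\]
and call $E_u$ the \emph{energy} of $u$. We need one more condition, discussed after the statements:
\begin{description}
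\item[$(W_4)$] there are $\alpha>0$ and arbitrarily large numbers $j$ such that
\[
W(\xi)\le W(\tau\xi)+e^{\alpha j^2}\qquad\text{whenever }j\le|\xi|\le j+1,\ \tau\ge1 .
\]
\end{description}

\begin{Theorem}\label{T1}
Assume $(W_1)$--$(W_4)$ and $(*)$. Then \eqref{pde}--\eqref{lim} has a solution $u\in C^2(\R^2,\R^2)$ such that $\dist_{H^1}(u(\cdot,y),\MM^\pm)\to0$ as $y\to\pm\infty$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume $(W_1)$--$(W_4)$ and $(*)$. There is $\lambda>0$ such that, for each $c\in(m,m+\lambda)$, one can find a solution $v_c\in C^2(\R^2,\R^2)$ of \eqref{pde}--\eqref{lim} with $E_{v_c}\equiv-c$, and $-\infty\le s_c<t_c\le+\infty$, with these properties:
\begin{description}
\item[$(i)$] if $t_c=+\infty$, then $\dist_{H^1}(v_c(\cdot,y),\KK_c^+)\to0$ as $y\to+\infty$;
\item[$(ii)$] if $s_c=-\infty$, then $\dist_{H^1}(v_c(\cdot,y),\KK_c^-)\to0$ as $y\to-\infty$;
\item[$(iii)$] if $t_c$ is finite, then $v_c(\cdot,t_c)\in\VV_c^+$, $v_c$ is even about the line $y=t_c$, and $\partial_yv_c(\cdot,t_c)\equiv0$; the same holds for $s_c$, with $\VV_c^-$.
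\end{description}
When $c$ is a regular value of $V$, both $s_c$ and $t_c$ are finite and $v_c$ has period $2T_c=2(t_c-s_c)$ in $y$. After a translation, $v_c(\cdot,0)\in\VV_c^+$, $v_c(\cdot,T_c)\in\VV_c^-$, and $\partial_yv_c$ vanishes at $y=0$ and $y=T_c$.
\end{Theorem}

The solution is of heteroclinic, homoclinic or brake orbit type according to whether none, one or both of $s_c,t_c$ are finite.

\medskip
These statements fall short of Theorems 1.1 and 1.2 of \cite{A} in one respect: $(W_4)$ is not listed there. The proof in \cite{A} does, however, use that the function it constructs is bounded. Such a bound underlies the first variation and the elliptic regularity, and it is invoked without justification in the proof of Lemma 3.11 of that paper. Condition $(W_2)$ bounds each slice $u(\cdot,y)$ in terms of $V(u(\cdot,y))$, but this quantity is only known to be locally integrable in $y$. The announcement \cite{A0} and the sequel \cite{AM14} assume $\nabla W(\xi)\cdot\xi>0$ for large $|\xi|$, and the proofs in \cite{MS,Sm} also require more than $(W_2)$ at infinity.

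Condition $(W_4)$ holds if $\nabla W(\xi)\cdot\xi\ge0$ for large $|\xi|$. It also holds, with no monotonicity, if $W(\xi)\le Ce^{C|\xi|^2}$. We use it only in Lemma \ref{bounded}, and we do not know whether it can be removed. Proposition \ref{without} records what we prove without it.

\medskip
The method of \cite{A} comes from the scalar paper \cite{AM07}, and is also that of the recent works \cite{AMZ,IM} on ordinary differential systems. One minimizes $\int\frac12\|\partial_yu\|^2+V(u)-c\,dy$ under the constraint $V(u(\cdot,y))\ge c$. In infinite dimension this constraint is not weakly closed, and each comparison path has to be corrected so as to satisfy it. Much of the length of \cite{A} is due to this. Our proof rests on three observations.
\begin{itemize}
\item If $V-c$ is replaced by its positive part, the constraint can be dropped. The functional is weakly lower semicontinuous, and paths can be stopped or perturbed freely.
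\item Translations in $y$ can be fixed by placing the origin at a minimum point of the time spent near $\MM^+$ minus the time spent near $\MM^-$. The resulting inequalities pass to weak limits, so no concentration lemma is needed.
\item A minimizer is at rest beyond its contact times with $\{V\le c\}$. Test functions can be cut off there at negligible cost, so one variation gives both the equation and the Neumann condition.
\end{itemize}

Several ingredients are borrowed. Paths in $L^2$ with a lower semicontinuous potential are the setting of \cite{MS,Sm}; the latter, which treats $c=m$, is the closest to ours. The use of the symmetry, the reflection and the proof of the energy identity by rescaling time follow \cite{A}. The stopping argument appears in \cite{AMZ}, and related finite dimensional minimizations in \cite{AS,FGN1}. The choice of the origin is in the spirit of F.~Riesz's rising sun lemma. Lemma \ref{bounded} is a truncation argument of De Giorgi--Stampacchia type, and the barrier in Lemma \ref{decay} is standard.

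\section{The one dimensional problem}

This section contains the few properties of $V$ that we need.

\begin{Remark}
By $(W_1)$, for each $r>0$ there is $\omega_r>0$ with
\begin{equation}\label{quad}
W(\xi)\ge\omega_r|\xi-\a_+|^2\qquad\text{if }|\xi|\le r,\ \xi_1\ge0,
\end{equation}
and there are $\delta,\kappa>0$ with
\begin{equation}\label{conv}
\nabla W(\xi)\cdot(\xi-\a_+)\ge2\kappa^2|\xi-\a_+|^2\qquad\text{if }|\xi-\a_+|\le\delta .
\end{equation}
By $(W_2)$, every $q\in\Gamma$ satisfies
\begin{equation}\label{sup}
V(q)\ge\int_\R\sqrt{2W(q)}\,|\dot q|\,dx\ge\sqrt{2\mu_0}\,(\|q\|_\infty-R).
\end{equation}
\end{Remark}

\begin{Remark}\label{fold}
Let $\overline\Gamma$ be the closure of $\Gamma$ in $z_0+L^2(\R)^2$, and put $V=+\infty$ on $\overline\Gamma\setminus\Gamma$. We shall work in the closed convex set
\[
X=\{q\in\overline\Gamma\mid xq_1(x)\ge0\text{ a.e.}\}.
\]
The map $q\mapsto q^*=(\operatorname{sign}(x)|q_1|,q_2)$ retracts $\overline\Gamma$ onto $X$ and does not increase $L^2$ distances. By $(W_3)$, $V(q^*)=V(q)$ for $q\in\Gamma$. Hence $m=\inf_XV$. Moreover $\MM\subset X$. Indeed, if $q\in\Gamma$ and $q_1(a)=0$ for some $a>0$, then deleting the arc over $[-a,a]$ gives an element of $\Gamma$ with smaller action.
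\end{Remark}

\begin{Lemma}\label{oned}
The sublevels of $V$ in $X$ are bounded in $z_0+H^1(\R)^2$, and $V$ is sequentially lower semicontinuous on $X$ for weak $L^2$ convergence. Every sequence $(q_n)\subset X$ with $V(q_n)\to m$ has a subsequence converging in $H^1$ to an element of $\MM$.
\end{Lemma}

\begin{proof}
Boundedness follows from \eqref{sup}, \eqref{quad} and symmetry. Thus a sequence $(q_n)$ in a sublevel converges, along a subsequence, weakly in $H^1$ and locally uniformly to some $q\in X$. Both $\int|\dot q|^2$ and $\int W(q)$ are lower semicontinuous under this convergence, which proves the second claim.

If $V(q_n)\to m$, then $q\in\MM$ and the two integrals converge separately. In particular $\dot q_n\to\dot q$ in $L^2$. By \eqref{quad}, the functions $C(W(q_n)+W(q))-|q_n-q|^2$ are nonnegative for a suitable $C$. Fatou's lemma, applied to them, gives $\|q_n-q\|\to0$.
\end{proof}

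In particular $\MM$ is compact in $H^1$, and so are $\MM^\pm$ by $(*)$. Put $3d=\dist(\MM^-,\MM^+)$. By Lemma \ref{oned} we can fix $\lambda>0$ so that $\dist_{H^1}(q,\MM)\le\min\{d,\delta/4\}$ for all $q\in X$ with $V(q)\le m+\lambda$. The sets
\[
\NN^\pm=\{q\in X\mid V(q)\le m+\lambda,\ \dist(q,\MM^\pm)\le d\}
\]
are sequentially weakly closed, by Lemma \ref{oned} and the compactness of $\MM^\pm$. They satisfy
\begin{equation}\label{split}
\{q\in X\mid V(q)\le m+\lambda\}=\NN^-\cup\NN^+,\qquad\dist(\NN^-,\NN^+)\ge d .
\end{equation}
Since $\MM$ is compact and the $H^1$ norm dominates the sup norm, there is $x_0>0$ such that
\begin{equation}\label{tail}
|q(x)-\a_+|\le\delta/2\qquad\text{for all }x\ge x_0,\ q\in\NN^-\cup\NN^+ .
\end{equation}
Finally, for $c\in[m,m+\lambda)$ we define $\VV_c^\pm=\{q\in\Gamma\mid V(q)\le c,\ q^*\in\NN^\pm\}$. By Remark \ref{fold}, these two sets cover $\{V\le c\}$ and are at distance at least $d$. Note that $\VV_m^\pm=\KK_m^\pm=\MM^\pm$.

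\section{Two dimensional solutions}

We prove the two theorems together. Fix $c\in[m,m+\lambda)$ and put $h=m+\lambda-c>0$. A \emph{path} is a continuous map $u:\R\to X$ with $u-z_0\in H^1_{loc}(\R;L^2(\R)^2)$. We identify $u(y)$ with $u(\cdot,y)$, and define
\[
\f(u)=\int_\R\tfrac12\|\partial_yu(y)\|^2+\big(V(u(y))-c\big)^+\,dy\in[0,+\infty].
\]
By \eqref{split}, the real line is the disjoint union of the closed sets $A^\pm(u)=\{y\mid u(y)\in\NN^\pm\}$ and of $B(u)=\{y\mid V(u(y))>m+\lambda\}$. If $\f(u)\le C$, then
\begin{equation}\label{basic}
|B(u)|\le C/h,\qquad\|u(y)-u(y')\|^2\le2C|y-y'| .
\end{equation}
Since $\NN^\pm$ are bounded, it follows that $\sup_y\|u(y)-z_0\|$ is bounded in terms of $C$.

\begin{Lemma}\label{ends}
If $\f(u)<+\infty$, at most one of the sets $A^\pm(u)$ is unbounded above, and at most one is unbounded below.
\end{Lemma}

\begin{proof}
Let $\f(u)<C$. Between a point of $A^-(u)$ and a point of $A^+(u)$ there is an open interval contained in $B(u)$ with one endpoint in each set. By \eqref{split} and \eqref{basic}, its length is at least $d^2/(2C)$. Since $B(u)$ has finite measure, it has only finitely many components of that length.
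\end{proof}

We minimize $\f$ on the class of paths
\[
\HH_c=\{u\mid\f(u)<+\infty,\ \inf A^-(u)=-\infty,\ \sup A^+(u)=+\infty\}.
\]
It contains the path which rests at a point of $\MM^-$, moves along a segment to a point of $\MM^+$, and rests there.

\begin{Lemma}\label{exist}
The functional $\f$ attains its minimum on $\HH_c$.
\end{Lemma}

\begin{proof}
Let $(u_n)$ be a minimizing sequence, with $\f(u_n)\le C$, and write $A_n^\pm=A^\pm(u_n)$. By Lemma \ref{ends} and \eqref{basic}, the continuous function
\[
y\mapsto\int_0^y\big(\mathbf 1_{A_n^+}-\mathbf 1_{A_n^-}\big)
\]
tends to $+\infty$ as $y\to\pm\infty$. Translate $u_n$ so that it has a minimum at $0$. Then, for every $L>0$, the set $A_n^+$ occupies at least as much of $(0,L)$ as $A_n^-$ does, and the opposite holds in $(-L,0)$. By \eqref{basic},
\begin{equation}\label{half}
|A_n^+\cap(0,L)|\ge\tfrac12(L-C/h),\qquad|A_n^-\cap(-L,0)|\ge\tfrac12(L-C/h).
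\end{equation}

The sequence $(u_n-z_0)$ is bounded in $H^1((-L,L);L^2(\R)^2)$ for each $L$. Along a subsequence it converges weakly in all these spaces to some $u-z_0$. In particular $u_n(y)\rightharpoonup u(y)$ for every $y$, so $u$ is a path. Lemma \ref{oned} and Fatou's lemma give $\f(u)\le\liminf\f(u_n)$. Since $\NN^\pm$ are sequentially weakly closed, $\limsup\mathbf 1_{A_n^\pm}\le\mathbf 1_{A^\pm(u)}$ pointwise. By Fatou's lemma again, \eqref{half} holds for $A^\pm(u)$, and so $u\in\HH_c$.
\end{proof}

From now on $u$ is a minimizer and $B=B(u)$. As a function of $(x,y)$, $u$ belongs to $H^1_{loc}(\R^2)^2$. Writing $e(u)=\frac12|\nabla u|^2+W(u)$, we have
\begin{equation}\label{finite}
\int_{\R\times B}e(u)\,dx\,dy\le\f(u)+c|B|<+\infty .
\end{equation}
If $c=m$ we put $s=-\infty$ and $t=+\infty$. If $c>m$ we put
\[
s=\sup\{y\mid u(y)\in\VV_c^-\},\qquad t=\inf\{y\mid u(y)\in\VV_c^+\},
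\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$; in this case $V(u(y))>c$ for $s<y<t$. By Lemma \ref{ends}, $s<+\infty$ and $t>-\infty$.

\begin{Lemma}\label{rest}
If $t$ is finite, then $u(y)=u(t)\in\VV_c^+$ for $y\ge t$. If $s$ is finite, then $u(y)=u(s)\in\VV_c^-$ for $y\le s$. Moreover $s<t$, and $E_u=-c$ almost everywhere in $(s,t)$.
\end{Lemma}

\begin{proof}
If $t$ is finite, then $u(t)\in\VV_c^+$, because $\VV_c^+\cap X$ is closed. The path $y\mapsto u(\min\{y,t\})$ is in $\HH_c$ and has zero action on $(t,+\infty)$. By minimality, $u$ also has zero action there, so it is constant there. The same argument applies to $s$. Since $\VV_c^\pm$ are disjoint, $s<t$.

Let $I\subset(s,t)$ be a bounded interval and $\theta>0$. Stretch $I$ by the factor $\theta$, and translate the two remaining parts of the path accordingly. The new path is in $\HH_c$, so
\[
\Big(\frac1\theta-1\Big)\int_I\tfrac12\|\partial_yu\|^2\,dy+(\theta-1)\int_I\big(V(u)-c\big)\,dy\ge0 .
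\]
Differentiating at $\theta=1$ gives $\int_I(E_u+c)\,dy=0$, and $I$ is arbitrary.
\end{proof}

The next lemma is immediate if $\nabla W(\xi)\cdot\xi\ge0$ for large $|\xi|$, since the right hand side of \eqref{cacc} is then nonpositive for large $k$. In general we use Trudinger's inequality \cite{T} in the following form (see \cite{dO}): $\int_{\R^2}(e^{\beta f^2}-1)<+\infty$ for every $f\in H^1(\R^2)$ and every $\beta>0$.

\begin{Lemma}\label{bounded}
The minimizer $u$ is bounded.
\end{Lemma}

\begin{proof}
By \eqref{sup}, there is $k_0>R$ with $\|q\|_\infty<k_0$ on $\NN^-\cup\NN^+$. For $k\ge k_0$ let
\[
\Omega_k=\{|u|>k\}\subset\R\times B,\qquad\rho_k=(|u|-k)^+\le|u-z_0| .
\]
By \eqref{finite} and $(W_2)$, $|\Omega_k|<+\infty$ and $\nabla\rho_k\in L^2$. Also $\rho_k\in L^2$, since $|B|<+\infty$ and $\|u(y)-z_0\|$ is bounded. Thus $\rho_k\in H^1(\R^2)\cap W^{1,1}(\R^2)$.

Let $P_k$ be the projection of $\R^2$ onto the closed disc $\{|\xi|\le k\}$. Then $P_ku$ is a path which agrees with $u$ on $A^\pm(u)$. A slice changed by $P_k$ has sup norm at least $k$, and hence action greater than $c$, both before and after the change. Therefore $P_ku\in\HH_c$ and
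\[
0\le\f(P_ku)-\f(u)=\int_{\Omega_k}e(P_ku)-e(u).
\]
On $\Omega_k$ we have $|\nabla u|^2\ge|\nabla P_ku|^2+|\nabla\rho_k|^2$, so
\begin{equation}\label{cacc}
\tfrac12\int_{\R^2}|\nabla\rho_k|^2\le\int_{\Omega_k}W(ku/|u|)-W(u).
\end{equation}

Put $F(k)=\int_{\R^2}\rho_k=\int_k^\infty|\Omega_r|\,dr$. Suppose that $j\ge k_0$ and $G>0$ satisfy $W(\xi)\le W(\tau\xi)+G$ for $j\le|\xi|\le j+1$, $\tau\ge1$. For $k\in[j,j+1]$, H\"older's inequality, the Sobolev inequality $\|f\|_{L^2(\R^2)}\le\|\nabla f\|_{L^1(\R^2)}$ and \eqref{cacc} give
\[
F(k)\le|\Omega_k|^{1/2}\|\nabla\rho_k\|_{L^1(\R^2)}\le|\Omega_k|\,\|\nabla\rho_k\|_{L^2(\R^2)}\le(2G)^{1/2}|\Omega_k|^{3/2}.
\]
As $F'(k)=-|\Omega_k|$ a.e., this means that $-(F^{1/3})'\ge\frac13(2G)^{-1/3}$ a.e.\ where $F>0$. Integrating over $(j,j+1)$, we find that
\begin{equation}\label{alt}
\text{either}\quad|u|\le j+1\text{ a.e.,}\qquad\text{or}\quad F(j)\ge\frac1{54\,G}.
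\end{equation}
Trudinger's inequality, with $f=\rho_{k_0}$ and $\beta=2\alpha$, gives $|\Omega_r|\le Ce^{-2\alpha(r-k_0)^2}$ for large $r$. Hence $F(j)=o(e^{-\alpha j^2})$. By $(W_4)$ we may take $G=e^{\alpha j^2}$ for arbitrarily large $j$, and then the first alternative must hold.
\end{proof}

In the following lemma the test functions need not vanish on the lines $y=s$ and $y=t$.

\begin{Lemma}\label{weak}
For every $\psi\in C_0^\infty(\R^2)^2$,
\begin{equation}\label{EL}
\int_{\R\times(s,t)}\nabla u\cdot\nabla\psi+\nabla W(u)\cdot\psi\,dx\,dy=0 .
\end{equation}
\end{Lemma}

\begin{proof}
If $\psi_1$ is even and $\psi_2$ is odd in $x$, the integrand is odd in $x$ by $(W_3)$. So we may assume that $\psi_1$ is odd and $\psi_2$ is even in $x$. For $\eta>0$ let $w=\zeta(y)\psi$, where $\zeta$ equals $1$ on $(s,t)$ and decreases linearly to $0$ within distance $\eta$ of each finite endpoint. Since $u$ is bounded, for a.e.\ $y$ and $|\varepsilon|\le1$ we have
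\begin{equation}\label{dom}
|V(u(y)+\varepsilon w(y))-V(u(y))|\le C|\varepsilon|\big(1+V(u(y))\big),
\end{equation}
with $C$ independent of $\eta$. The path $(u+\varepsilon w)^*$ agrees with $u$ for large $|y|$ and belongs to $\HH_c$. By Remark \ref{fold},
\[
\f(u+\varepsilon w)\ge\f((u+\varepsilon w)^*)\ge\f(u).
\]

For a.e.\ $y\in(s,t)$, the positive part in $\f$ is inactive for small $\varepsilon$, because either $V(u(y))>c$ or $c=m$. By \eqref{dom} and dominated convergence, the action on $(s,t)$ changes by $\varepsilon D+o(\varepsilon)$, where $D$ is the integral in \eqref{EL}. Outside $(s,t)$ we have $\partial_yu=0$ and $V(u)\le c$, by Lemma \ref{rest}. There the kinetic term changes by $O(\varepsilon^2)$ for fixed $\eta$, and the potential term by at most $2\eta C(1+c)|\varepsilon|$. Letting $\varepsilon\to0^\pm$ we obtain $|D|\le2\eta C(1+c)$, and $\eta$ is arbitrary.
\end{proof}

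Let $v$ coincide with $u$ for $s<y<t$, and extend it to $\R^2$ by even reflection across each finite endpoint, repeating the reflections if both are finite. Then $v\in H^1_{loc}(\R^2)^2\cap L^\infty$. Summing \eqref{EL} over the reflected copies of $\R\times(s,t)$ shows that $v$ is a weak solution of \eqref{pde} on $\R^2$. By the interior $L^p$ and Schauder estimates \cite{GT}, $v$ is a classical solution, and its $C^{2,1/2}$ norm on unit discs is uniformly bounded. By Lemma \ref{rest}, $u$ is then Lipschitz continuous on $\R^2$.

\begin{Lemma}\label{decay}
There is $C>0$ such that $|v-z_0|+|\nabla v|\le Ce^{-\kappa|x|}$ on $\R^2$.
\end{Lemma}

\begin{proof}
By symmetry we consider only $x\ge0$. We claim that there is $x_1$ such that $|u-\a_+|\le\delta$ for $x\ge x_1$. Otherwise, since $u$ is Lipschitz, the half plane $\{x>x_0\}$ contains infinitely many disjoint discs of equal radius on which $|u-\a_+|>\delta/2$. They lie in $\R\times B$ by \eqref{tail}, and $W(u)$ is bounded away from zero on them by \eqref{quad}. This contradicts \eqref{finite}.

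The same bound holds for $v$. By \eqref{conv}, the function $f=|v-\a_+|^2$ satisfies $f\le\delta^2$ and $\Delta f\ge4\kappa^2f$ for $x\ge x_1$. For $\varepsilon>0$, the function
\[
g=\delta^2e^{-2\kappa(x-x_1)}+\varepsilon\cosh(\kappa x)\cosh(\kappa y)
\]
satisfies $\Delta g\le4\kappa^2g$, and it exceeds $f$ on the line $x=x_1$ and near infinity. The maximum principle gives $f\le g$ for $x\ge x_1$. Letting $\varepsilon\to0$ proves the bound on $v$. Since $|\Delta v|\le C|v-\a_+|$, the interior gradient estimate gives the bound on $\nabla v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take $v_c=v$, $s_c=s$ and $t_c=t$. Lemma \ref{decay} gives \eqref{lim} and, by dominated convergence, the continuity of $E_v$. Hence $E_v\equiv-c$, by Lemma \ref{rest} and reflection. Property $(iii)$ follows from Lemma \ref{rest}, the construction of $v$ and its regularity.

Suppose $t=+\infty$ and let $y_n\to+\infty$. Along a subsequence, $v(\cdot,\cdot+y_n)$ converges in $C^2_{loc}$ to a solution of \eqref{pde}. Since $\partial_yu\in L^2(\R^2)^2$, the limit is a function $q(x)$ of $x$ alone, and $\ddot q=\nabla W(q)$. By Lemma \ref{decay}, $v(\cdot,y_n)\to q$ in $H^1$ and $\partial_yv(\cdot,y_n)\to0$ in $L^2$. The identity $E_v\equiv-c$ now yields
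\[
V(q)=\lim_nV(u(y_n))=c<m+\lambda .
\]
So for large $n$ we have $y_n\notin B$, and $y_n\in A^+(u)$ by Lemma \ref{ends}. Therefore $q\in\NN^+$, and $q\in\KK_c^+$. As the sequence $(y_n)$ was arbitrary, $(i)$ follows. The proof of $(ii)$ is the same.

For $c=m$ we have $(s,t)=\R$ and $\KK_m^\pm=\MM^\pm$, which proves Theorem \ref{T1}. If $c>m$ is a regular value, then $\KK_c^\pm=\emptyset$, so $s$ and $t$ are finite and $v$ has period $2(t-s)$. Translating $t$ to $0$ gives the last assertion of Theorem \ref{T2}.
\end{proof}

We end with what the argument gives under the hypotheses printed in \cite{A}.

\begin{Proposition}\label{without}
Assume only $(W_1)$--$(W_3)$ and $(*)$, and let $c\in[m,m+\lambda)$. Then $\f$ has a minimizer $u$ on $\HH_c$, and Lemma \ref{rest} holds for it. There is a closed null set $Z\subset\R$ such that $u$ is a classical solution of \eqref{pde} on $\R\times((s,t)\setminus Z)$. If $u$ is bounded, all the conclusions of Theorem \ref{T1} (for $c=m$) or Theorem \ref{T2} (for $c>m$) hold.
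\end{Proposition}

\begin{proof}
Since $(W_4)$ was used only at the end of Lemma \ref{bounded}, it remains to find $Z$. Almost every $y_0$ is a density point of $Y=\{y\mid V(u(y))\le\ell\}$ for some integer $\ell$. By \eqref{sup}, we can fix $j\ge k_0$ larger than the sup norms of the slices $u(y)$, $y\in Y$. Put $G=\max_{|\xi|\le j+1}W(\xi)$. Choose $y_1<y_0<y_2$ in $Y$ so close that the integral of $\rho_j$ over $\R\times(y_1,y_2)$ is less than $1/(54G)$.

For $k\ge j$, the projection $P_k$ leaves $u(y_1)$ and $u(y_2)$ unchanged. So the proof of \eqref{alt} can be carried out in this strip alone, and it gives $|u|\le j+1$ there. Let $Z$ be the complement of the union of all these intervals $(y_1,y_2)$. The proof of Lemma \ref{weak} applies to test functions supported in $\R\times((s,t)\setminus Z)$, and interior regularity concludes the argument.
\end{proof}

\end{document}
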